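# The $c_2$ invariant via plane rigidity: a counterexample to the $K_5$ conjecture, and universality at odd primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Schnetz conjectured that $K_5$ is the only prime ancestor in $\phi^4$ theory with $c_2$ invariant $-1$. We construct infinitely many others, the first with 14 loops. We also show that the $c_2$ invariant of a primitive $\phi^4$ graph can be prescribed arbitrarily at any finite set of odd primes. Both results come from a formula for $c_2$ in terms of the rigidity matrix of a plane framework. The same formula proves the completion conjecture for simple graphs at all prime powers.

## 1. Introduction

For a graph $H$ with at least three vertices, let $\Psi_H=\sum_T\prod_{e\notin T}\alpha_e$, summed over spanning trees. Write $[f]_q$ for the number of zeros of $f$ over $\mathbb F_q$. Schnetz's invariant [S2] is
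$$c_2^{(q)}(H)=[\Psi_H]_q/q^2\ \bmod q .$$

Throughout, $G$ is a simple connected 4-regular graph. The Feynman graphs of interest are its decompletions $G-u$, which have $|V(G)|-2$ loops. We call $G$ *primitive* if at least six edges leave every vertex set $U$ with $2\le|U|\le|V(G)|-2$. A primitive graph is a *prime ancestor* if it has no 3-vertex cut and no edge lying in exactly two triangles.

### Previous results

**The $K_5$ conjecture.** Double triangle reduction preserves $c_2$, so all graphs that reduce to $K_5$ have $c_2=-1$. Brown and Schnetz conjectured the converse: $K_5$ is the only prime ancestor with $c_2=-1$ [BS2, §1.3 and Conjecture 25]. This agrees with their census through 10 loops and with Schnetz's through 11 loops [S3].

**The prefix problem.** Yeats [Y2] suggested that every finite sequence of residues is an initial segment of $(c_2^{(2)},c_2^{(3)},c_2^{(5)},\dots)$ for some $\phi^4$ graph. The evidence consists of computations at small primes [Y2, HSSY]. Schnetz and Yeats [SY] computed $c_2$ for infinite families of prime ancestors, but it does not vary within each family.

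**The completion conjecture.** This asserts that $c_2^{(q)}(G-u)$ is independent of $u$ [BS1]. It was proved for $q=2$ in [Y1, HY] and for all primes by Panzer and Yeats [PY]. With [EY] this gives the case $q=p^e$, but only modulo $p$. Work in progress with Brown on prime powers is announced in [PY]; I know of no published proof.

### New results

**Theorem A.** For every $k\ge0$ there is a prime ancestor $G$ with $14+6k$ loops such that $c_2^{(q)}(G-u)\equiv-1\pmod q$ for all vertices $u$ and all prime powers $q$. Thus the $K_5$ conjecture is false.

**Theorem B.** Let $S$ be a finite set of odd primes, and let $\rho_p\in\mathbb F_p$ for $p\in S$. There are infinitely many primitive graphs $G$ such that, for all $u$,
$$c_2^{(p)}(G-u)=\rho_p\quad(p\in S),\qquad c_2^{(2)}(G-u)=0 .$$

**Theorem C.** For every $G$ and every prime power $q$, the residue $c_2^{(q)}(G-u)\in\mathbb Z/q$ is independent of $u$.

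Theorem B settles the prefix problem at odd primes and realizes every prefix beginning with $0$. I do not prove that every prefix beginning with $c_2^{(2)}=1$ occurs.

### Method

Doryn [D] works on the 4-regular graph itself and eliminates the variables at a 4-valent vertex together. His last step replaces the vertex by a pair of edges. We work in coordinates given by the pure condition of White and Whiteley [WW]. There, similarly, a 4-valent vertex attached to a rigid subgraph acts exactly as a pair of edges, so its elimination can be iterated.

We also use Ax's Gauss sum expansion [Ax], double counting on an incidence variety as in [BB], the inversion that proves completion invariance of periods [S1], and coefficient extraction as in [Y2].

## 2. Counting modulo $q$

Fix $q=p^e$. For $f\in\mathbb F_q[x_1,\dots,x_d]$ **of degree at most $d$**, put
$$\langle f\rangle=(-1)^d\,\#\{x\in\mathbb F_q^d:f(x)\ne0\}\in\mathbb Z/q .$$
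A variable that has been eliminated or specialized no longer counts towards $d$.

**Lemma 1.**

(a) If $f/(x_1\cdots x_d)$ and $\pm g/(x_1\cdots x_d)$ differ by an invertible monomial substitution, then $\langle f\rangle=\langle g\rangle$.

(b) If $f_1$ is homogeneous of degree $j$ in a set $y$ of $j$ variables, then $\langle f_1f_2\rangle=\langle f_1\cdot (f_2|_{y=0})\rangle$. In particular,
$$\langle x_1f\rangle=\langle f|_{x_1=0}\rangle,\qquad \langle(x_1-x_2)f\rangle=\langle f|_{x_1=x_2}\rangle .$$

(c) If $\deg f<d$, then $\langle f\rangle=0$.

(d) If $A,B,C,D,g$ do not involve $x$, then $\langle(Ax+B)(Cx+D)g\rangle=\langle(AD-BC)g\rangle$. In particular, $\langle(Ax+B)g\rangle=\langle Ag\rangle$.

*Proof.* Let $\psi$ be a nontrivial $p$-adic additive character of $\mathbb F_q$, and let $\omega$ be the Teichmüller lift. As in [Ax], write
$$\psi(t)=\sum_{k=0}^{q-1}\gamma_k\,\omega(t)^k,\qquad \gamma_0=1 .$$
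Stickelberger's theorem gives $v_p(\gamma_k)=s_p(k)/(p-1)$, where $s_p$ is the base $p$ digit sum.

Write $f/(x_1\cdots x_d)=\sum_m f_mx^m$ with $f_m\neq0$, and expand $q[f]_q=\sum_{t,x}\psi(tf(x))$. The terms are indexed by tuples $k=(k_m)$ with $0\le k_m\le q-1$. They equal
$$\prod_m\gamma_{k_m}\omega(f_m)^{k_m}\cdot\sum_t\omega(t)^{|k|}\cdot\prod_i\sum_{x_i}\omega(x_i)^{E_i(k)},$$
where $|k|=\sum k_m$ and $E_i(k)=\sum k_m(m_i+1)$. The term $k=0$ is $q^{d+1}$. Any other term vanishes unless $q-1$ divides $|k|$ and every $E_i(k)$.

For such a $k$, let $k'$ run over the $e$ tuples obtained by simultaneously rotating the $e$ digits of the entries. Rotation preserves the support and these divisibilities. The product of the $\gamma$'s has valuation $\sum_{k'}|k'|/(q-1)$, a sum of $e$ positive integers. If some $E_i(k)=0$, the sum over $x_i$ gives a further factor $q$.

The term is therefore divisible by $q^2$ unless all $E_i(k)>0$ and some $|k'|=q-1$. In that case $\deg f\le d$ forces $E_i(k')=q-1$ for all $i$, which says that $\sum k'_m\,m=0$. Hence
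$$\langle f\rangle\equiv q^{-1}\sum_k\prod_m\gamma_{k_m}\omega(f_m)^{k_m}\pmod q,\tag{1}$$
summed over those $k$ having a rotation $k'$ with $|k'|=q-1$ and $\sum k'_m\,m=0$.

Part (a) is immediate from (1). In (b), every exponent $m$ has nonnegative total $y$-degree, so only those of $y$-degree zero occur in (1). The last formula in (b) uses a linear change of variables. In (c), every $m$ has negative total degree, so (1) is empty.

Part (d) is the usual denominator reduction. The number of $x$ with $(Ax+B)(Cx+D)\ne0$ is congruent to $-\mathbf 1_{AD\ne BC}-\mathbf 1_{AC\ne0}$, and $\langle ACg\rangle=0$ by (c). ∎

## 3. The pure condition

Let $X$ be a simple graph with $n\ge2$ vertices and $2n-3$ edges. Give each vertex $x$ a vector of indeterminates $\mathbf p_x=(w_x,a_x,b_x)$, and write $[xyz]=\det(\mathbf p_x,\mathbf p_y,\mathbf p_z)$.

Define a $3n\times(3n-3)$ matrix $M_X$ with a block of three rows for each vertex:

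- the column of a vertex $x$ has $\mathbf p_x$ in block $x$;
- the column of an edge $xy$ has $\mathbf p_y$ in block $x$ and $\mathbf p_x$ in block $y$.

All other entries are zero. The map $T(z)=\sum_x\mathbf p_x\times z_x$ has rank 3, and $TM_X=0$. So there is a rational function $C_X$ with
$$\det(M_X\mid Q)=C_X\det(TQ)\quad\text{for every $3n\times3$ matrix }Q.\tag{2}$$
If $Q$ consists of the unit columns at positions $a_k,b_i,b_j$, then
$$\det(TQ)=\pm w_k(w_ia_j-w_ja_i).\tag{3}$$
Exchanging the letters $w$ and $b$ gives a coprime polynomial. Thus $C_X$ is a polynomial over $\mathbb Z$. It is the *pure condition* of [WW], and the next lemma is essentially theirs.

**Lemma 2.** Let $n\ge3$.

(a) $C_X$ is homogeneous of degree $\deg_X(x)-1$ in $\mathbf p_x$, and $C_X(g\mathbf p)=(\det g)^{n-2}C_X(\mathbf p)$ for $g\in GL_3$. It vanishes when $\mathbf p_i=\mathbf p_j$ for an edge $ij$.

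(b) If some set of $j\ge2$ vertices spans more than $2j-3$ edges, then $C_X=0$.

(c) Let $X_1$ be an induced subgraph with $n_1\ge2$ vertices and $2n_1-3$ edges. Then $C_X=\pm C_{X_1}\Theta$, where $\Theta$ is the minor of $M_X$ on the rows and columns not belonging to $X_1$.

(d) A triangle has $C=\pm[123]$. Adding a vertex $x$ adjacent to $i,j$ multiplies $C$ by $\pm[ijx]$. If $X$ is obtained by joining disjoint graphs $X_1,X_2$ of this kind by three edges $x_ky_k$, then
$$C_X=\pm C_{X_1}C_{X_2}P,\qquad P=\det(\mathbf p_{x_k}\times\mathbf p_{y_k})_{k=1,2,3}.$$

*Proof.* (a) Multiply $\mathbf p_x$ by $t$, and then multiply the three rows of block $x$ by $t$. The net effect is to multiply the column of $x$ by $t^2$ and the columns of its edges by $t$. Taking $Q$ supported away from $x$ gives the degree.

Applying $g$ to the points and to each block of $Q$ multiplies the two determinants in (2) by $(\det g)^n$ and $(\det g)^2$. If $\mathbf p_i=\mathbf p_j$, the column of $ij$ is the sum of those of $i$ and $j$.

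(b) More than $3j-3$ columns lie in a space of dimension $3j-3$.

(c) Take $Q$ supported on $X_1$. The matrix in (2) is then block triangular.

(d) A single edge has constant $C$, and evaluation at two unit vectors gives $C=\pm1$. Now apply (c). For the last formula, evaluate $\Theta$ by (2) for $X_2$. ∎

From now on $n\ge3$ and all $w_x=1$. By Lemma 2(a), $C_X(a,b)$ has bidegree $(n-2,n-2)$. It is invariant under $a\mapsto a+\alpha\mathbf 1$ and $b\mapsto b+\alpha\mathbf 1+\beta a$. Choose a *base edge* $ij$ and define
$$R_X=\frac{C_X|_{b_i=b_j=0}}{a_i-a_j}.$$
This is a polynomial of bidegree $(n-3,n-2)$ in $n$ variables $a$ and $n-2$ variables $b$.

**Lemma 3.** Fix $a\in\mathbb F_q^n$, and let $\nu(a)$ be the number of $b$ with $b_i=b_j=0$ and $R_X(a,b)\ne0$. For any distinct vertices $k,l$,
$$\#\{b:\ b_k=b_l=0,\ C_X(a,b)\ne0\}\equiv\mathbf 1_{a_k\ne a_l}\,\nu(a)\pmod q .$$

*Proof.* If $a$ is constant, both sides vanish. Otherwise let $\nu'$ be the number of classes in $\mathbb F_q^n/\operatorname{span}(\mathbf 1,a)$ on which $C_X(a,\cdot)\ne0$. If $a_k\ne a_l$, the left side equals $\nu'$. If $a_k=a_l$, the set being counted is stable under adding multiples of $a-a_k\mathbf 1$, so its size is divisible by $q$.

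It remains to show $\nu(a)\equiv\nu'$. This is clear if $a_i\ne a_j$. Otherwise translate so that $a_i=a_j=0$, and choose $h$ with $a_h\ne0$. On the slice $b_i=b_h=0$ we have $C_X=b_jU(b)$. Lemma 1(b) gives
$$\nu'\equiv-\#\{b:\ b_i=b_j=b_h=0,\ U(b)\ne0\}.$$
At our $a$, we have $R_X=-\partial C_X/\partial a_j$ on $b_i=b_j=0$. Differentiating $C_X(a,b+ta)=C_X(a,b)$ with respect to $a_j$ gives
$$R_X(a,b+ta)=R_X(a,b)+tU(b)\qquad(b_i=b_j=b_h=0).$$
The number of $t$ for which this is nonzero is congruent to $-\mathbf 1_{U(b)\ne0}$. Sum over $b$. ∎

## 4. A rigidity formula for $c_2$

**Theorem 4.** Let $uv$ be an edge of $G$, let $v_1,v_2,v_3$ be the other neighbours of $v$, and put $X=G-\{u,v\}$. For any base edge of $X$,
$$c_2^{(q)}(G-u)=-\langle R_X\,a_{v_1}a_{v_2}a_{v_3}\rangle .$$

*Proof.* The graph $X$ has $n\ge3$ vertices and $2n-3$ edges. The 3-valent vertex formula [BS1, Lemma 24 and Theorem 29], applied at $v$, states that
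$$c_2^{(q)}(G-u)\equiv-[\Psi_X\Phi]_q\equiv-\langle\Psi_X\Phi\rangle .$$
Here $\Phi=\sum_F\prod_{e\notin F}\alpha_e$ runs over the spanning forests of $X$ with two trees, one containing $v_1,v_2$ and the other $v_3$. If $G-u$ is disconnected, both sides vanish.

Let $L(\alpha)$ be the weighted Laplacian of $X$. Let $L_1$ omit row and column $v_3$. Let $L_2$ omit rows $v_1,v_3$ and columns $v_2,v_3$. By the all-minors matrix tree theorem [Ch], their determinants are, up to sign, the sums of $\prod_{e\in F}\alpha_e$ over the same trees and forests. Lemma 1(a) with $\alpha\mapsto1/\alpha$ gives
$$c_2^{(q)}(G-u)\equiv\#\{\alpha:\det L_1\det L_2\ne0\}.$$

Now count the triples $(\alpha,a,b)$ with $a_{v_3}=b_{v_2}=b_{v_3}=0$ and
$$(La)_x=0\quad(x\ne v_3),\qquad(Lb)_x=0\quad(x\ne v_1,v_3).$$
Modulo $q$, a square homogeneous linear system has one solution if it is nonsingular and none otherwise. Fixing $\alpha$ therefore shows that the count is congruent to $c_2^{(q)}(G-u)$.

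Fixing $(a,b)$ instead gives a square system in $\alpha$. Its determinant is $\pm(a_{v_1}-a_{v_3})C_X$. To see this, take the unit columns at $a_{v_3},b_{v_1},b_{v_3}$ in (2), subtract from each edge column the columns of its ends, and use (3). By Lemma 3,
$$c_2^{(q)}(G-u)\equiv\sum_{a:\,a_{v_3}=0}\mathbf 1_{a_{v_1}a_{v_2}\ne0}\,\nu(a)\equiv-\big\langle (R_Xa_{v_1}a_{v_2})|_{a_{v_3}=0}\big\rangle .$$
Lemma 1(b) finishes the proof. ∎

**Proof of Theorem C.** Exchanging the coordinates $w$ and $a$ in Lemma 2(a) gives
$$R_X(1/a,b/a)=\pm R_X(a,b)\,a_ia_j\prod_xa_x^{1-\deg_X(x)}.$$
Also $\deg_X(x)+\mathbf 1_{x\sim u}+\mathbf 1_{x\sim v}=4$. With products over vertices of $X$, the substitution $(a_x,b_x)\mapsto(1/a_x,b_x/a_x)$ therefore sends
$$\frac{R_X\prod_{x\sim v}a_x}{\prod_xa_x\prod_{x\ne i,j}b_x}\qquad\text{to}\qquad\pm\frac{R_X\prod_{x\sim u}a_x}{\prod_xa_x\prod_{x\ne i,j}b_x}.$$
Lemma 1(a) and Theorem 4 give $c_2^{(q)}(G-u)=c_2^{(q)}(G-v)$. Since $G$ is connected, the theorem follows. ∎

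Write $c_2^{(q)}[G]$ for the common value. We also recover a fact from [BSY].

**Corollary 5.** If $c_2^{(q)}[G]\ne0$ for some $q$, then $G$ is primitive.

*Proof.* Edge cuts of $G$ have even size. Suppose at most four edges leave $U$, where $2\le|U|\le|V(G)|-2$. The complement of $U$ contains an edge $uv$, and $U$ spans at least $2|U|-2$ edges. So $C_{G-\{u,v\}}=0$ by Lemma 2(b). ∎

## 5. The counterexamples

Let $Z$ be the graph on the vertices $1,\dots,6,x,y,z$ with edges
$$12,\ 13,\ 23,\quad45,\ 46,\ 56,\quad14,\ 25,\ 36,\quad x1,\ x5,\quad yx,\ y2,\quad zx,\ z3 .$$
It is a triangular prism with three vertices added in turn.

To *expand* a triangle $yzt$ of $G$ *at $t$*, replace it by $Z$. The vertices $y$ and $z$ keep their outer edges. The two outer edges of $t$ are attached to $4$ and $6$, one to each. The result is simple, connected and 4-regular, with six more vertices.

**Proposition 6.** Expansion preserves $c_2^{(q)}[G]$ for every $q$.

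*Proof.* There are $2|V(G)|-9\ge1$ edges disjoint from the triangle. Choose one as $uv$ in Theorem 4, for both graphs. Let $X_1$ be the triangle or $Z$, and take the base edge in $X_1$.

By Lemma 2(c), $R_X=\pm R_{X_1}\Theta$. By Lemma 1(b), we may set the $b$-variables of $X_1$ to zero in $\Theta$. Thus
$$-c_2=\langle R_{X_1}\Omega\rangle,$$
where $\Omega$ is the same polynomial for both graphs. Its arguments are the variables outside $X_1$ and the $a$-coordinates of the inner ends of the six edges leaving $X_1$.

For the triangle, $R_{X_1}=\pm b_t$, and we get $\langle\Omega(a_y,a_y,a_z,a_z,a_t,a_t)\rangle$.

For $Z$, the factor is $\Omega=\Omega(a_y,a_y,a_z,a_z,a_4,a_6)$. With base edge $23$, Lemma 2(d) gives
$$R_Z=\pm b_1[456]\,P\,[15x][x2y][x3z],\qquad P=\det(\mathbf p_1\times\mathbf p_4,\ \mathbf p_2\times\mathbf p_5,\ \mathbf p_3\times\mathbf p_6).$$
We apply Lemma 1(b) and (d) repeatedly, ignoring signs inside the brackets.

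1. Eliminate $b_y,b_z,b_x$, in this order. The last three factors become $(a_1-a_5)(a_x-a_2)(a_x-a_3)$. Eliminating $a_x$ leaves
$$\langle b_1(a_2-a_3)(a_1-a_5)[456]\,P\,\Omega\rangle .$$

2. Use the first two factors to set $b_1=0$ and $a_3=a_2$. Then $\mathbf p_3=\mathbf p_2$, so $P=\pm[124][256]=\pm(a_1-a_2)b_4[256]$. Eliminating $a_1$ leaves
$$\langle(a_2-a_5)\,b_4\,[256][456]\,\Omega\rangle .$$

3. Set $a_2=a_5$, which makes $[256]=\pm b_5(a_5-a_6)$. Then set $b_4=b_5=0$, which makes $[456]=\pm b_6(a_4-a_5)$. Eliminating $b_6$ and $a_5$ leaves
$$\langle(a_4-a_6)\,\Omega\rangle .$$

Setting $a_4=a_6$ gives the value for the triangle. ∎

**Proof of Theorem A.** We use two facts from [BS2, §3.1]. They are proved there assuming completion invariance, so they now hold unconditionally.

- Double triangle reduction of a primitive graph preserves $c_2$. If the edge $uv$ lies in exactly two triangles $uvy$ and $uvz$, this operation deletes $v$, joins $y$ to $z$, and joins $u$ to the fourth neighbour of $v$.
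- A primitive graph with a 3-vertex cut has $c_2=0$.

Start with $K_5$ on $\{y,z,t,u,v\}$. Theorem 4 gives $c_2[K_5]=-\langle b_ta_ya_za_t\rangle=-1$. Expand $yzt$ at $t$, then reduce the double triangle on $uv$. The result is $Z$ together with the edge $yz$ and a vertex $u$ adjacent to $y,z,4,6$. Now expand $yzu$ at $u$. We obtain the following graph.

> $G_0$: take two copies $Z,Z'$, identify $y$ with $y'$ and $z$ with $z'$, and add the edges $44'$ and $66'$.

It has 16 vertices, hence 14 loops, and $c_2^{(q)}[G_0]=-1$ for all $q$. Its only triangles are $123$, $456$, $1'2'3'$ and $4'5'6'$, which are disjoint.

Obtain $G_{k+1}$ by expanding any triangle of $G_k$. The only triangles that an expansion creates are the two in the new prism. Indeed, these are the only triangles of $Z$, and the only adjacent vertices of $Z$ that both have outer edges are $4$ and $6$, whose outer neighbours differ. So no edge of $G_k$ lies in two triangles.

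By Proposition 6, $c_2^{(q)}[G_k]=-1$. Hence $G_k$ is primitive by Corollary 5, and it has no 3-vertex cut. It is a prime ancestor with $14+6k$ loops. ∎

## 6. Prescribing $c_2$ at odd primes

### 6.1 Gadgets

Let $q=p$ be prime and put $r=p-1$. All polynomials now have coefficients in $\mathbb F_p$. Write $\int f\,dx_1\cdots dx_d$ for the coefficient of $(x_1\cdots x_d)^r$. Summing $f^r$ over $\mathbb F_p^d$ shows that $\langle f\rangle=\int f^r$. We use three standard facts.

- **(I1)** $(s-t)^r=\sum_ks^kt^{r-k}$. Hence $\int(s-t)^rf(t)\,dt=f(s)$ if $\deg f\le r$. Likewise $\int(\alpha+\beta s)^rf(\alpha,\beta)\,d\alpha\,d\beta=f(-s,1)$ for a form $f$ of degree $r$.
- **(I2)** $\int dt$ is translation invariant on polynomials of degree at most $2r$, since $p\mid\binom jr$ for $r<j\le2r$.
- **(I3)** For a form $f$ of degree $dr$ in $d$ variables, over any field of characteristic $p$, we have $\int f(gx)\,dx=(\det g)^r\int f\,dx$ for $g\in GL_d$. This is clear for diagonal matrices and follows from (I2) for elementary ones.

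Put $D_X(a)=\int R_X^r\,db$. This does not depend on the base edge. Indeed, over $\mathbb F_p(a)$ the slices $b_i=b_j=0$ and $b_k=b_l=0$ are both complements of $\operatorname{span}(\mathbf 1,a)$. The transition between them has determinant $\pm(a_i-a_j)/(a_k-a_l)$, so (I3) applies.

A *gadget* is a connected simple graph $X$ with $n\ge3$ vertices and six labelled half-edges, called *legs*, that bring every degree up to 4. It has $2n-3$ edges. If leg $k$ is at the vertex $x_k$, define
$$F_X(s_1,\dots,s_6)=\int D_X(a)\prod_{k=1}^6(a_{x_k}-s_k)^r\,da .$$

For $\lambda(\xi)=\alpha+\beta\xi$ and $t=(t_1,t_2,t_3)$, put
$$\sigma_1(\lambda,t)=\lambda(t_1)(t_2-t_3),\qquad\sigma_2(\lambda,t)=\lambda(t_2)(t_3-t_1),$$
$$Y(t,t')=\int\big(\sigma_1(\lambda,t)\sigma_2(\lambda,t')-\sigma_2(\lambda,t)\sigma_1(\lambda,t')\big)^r\,d\alpha\,d\beta .$$

**Lemma 7.**

(a) A triangle with legs paired as $12,34,56$ has $F=\big((s_1-s_2)(s_3-s_4)(s_5-s_6)\big)^r$.

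(b) Attach two legs at distinct vertices of $X$ to a new vertex, whose two new legs have variables $s,s'$. Then $F=(s-s')^r\int F_X(t,t,\dots)\,dt$, where $t$ occupies the slots of the two attached legs.

(c) Join three legs of $X_1$ to three legs of $X_2$, creating no multiple edge. Then, with triples $s,s',t,t'$,
$$F(s,s')=\int F_{X_1}(s,t)\,Y(t,t')\,F_{X_2}(t',s')\,dt\,dt' .$$

*Proof.* By Lemma 2(d), a triangle has $D=1$, and adding a vertex adjacent to $i,j$ multiplies $D$ by $(a_i-a_j)^r$. So (a) and (b) follow from (I1).

For (c), take the base edge in $X_1$, so that $R_X=\pm R_{X_1}C_{X_2}P$. The factor $R_{X_1}^r$ already has the full required degree in the $b$-variables of $X_1$. We may therefore set them to zero in $P$.

On $X_2$, substitute $b=\tilde b+\alpha\mathbf 1+\beta a$, with $\tilde b$ vanishing on a base edge $kl$. The Jacobian $\pm(a_k-a_l)$ in (I3) cancels the same factor in $C_{X_2}=(a_k-a_l)R_{X_2}$. As before, we may then set $\tilde b=0$ in $P$. If $t_k,t_k'$ are the $a$-coordinates of the ends of the joining edges, $P$ has become
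$$\det\big((1,t_k,0)\times(1,t'_k,\lambda(t'_k))\big)_k=\sigma_1(\lambda,t)\sigma_2(\lambda,t')-\sigma_2(\lambda,t)\sigma_1(\lambda,t').$$
To check this identity, translate and rescale so that $\lambda(\xi)=\xi$. Both sides are then $\det(t_kt'_k,\ t'_k,\ t_k)_k$.

Thus $D_X=D_{X_1}D_{X_2}Y(t,t')$. Since $Y$ has degree at most $r$ in each variable, (I1) gives (c). ∎

Let $W$ be the space of forms of degree $r$ in the three products
$$(s_1-s_2)(s_3-s_4),\qquad(s_1-s_3)(s_2-s_4),\qquad(s_1-s_4)(s_2-s_3).$$

**Lemma 8.** For $g\in W$, we have $\int g(s,t_1,t_2,t_3)\,Y(t,t')\,dt=g(s,t_1',t_2',t_3')$.

*Proof.* Put $e_k=\sigma_1^k\sigma_2^{r-k}$ for $0\le k\le r$, and $\lambda_s(\xi)=\xi-s$. The three products satisfy a linear relation, so the $e_k(\lambda_s,t)$ span $W$. We claim that
$$\int e_k(\lambda_s,t)\,e_l(\lambda,t)\,dt=\mathbf 1_{k+l=r}\,\lambda(s)^r.\tag{4}$$
By (I2) we may take $s=0$. By homogeneity in $t$, only the coefficient of $\alpha^r$ survives. It equals
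$$\int t_1^kt_2^{r-k}(t_2-t_3)^{k+l}(t_3-t_1)^{2r-k-l}\,dt=(-1)^{l+r-k}\binom{k+l}{k}\binom{2r-k-l}{r-k}.$$
One of the binomials is divisible by $p$ unless $k+l=r$, and in that case the value is $1$. This proves (4).

By (I1), $Y=\int\sum_le_l(\lambda,t)\,e_{r-l}(\lambda,t')\,d\alpha\,d\beta$. Hence
$$\int e_k(\lambda_s,t)\,Y(t,t')\,dt=\int\lambda(s)^re_k(\lambda,t')\,d\alpha\,d\beta=e_k(\lambda_s,t').\qquad∎$$

Say that a gadget *realizes* $g(s_1,\dots,s_4)$ if
$$F_X=g\cdot(s_5-s_6)^r,$$
legs $1,\dots,5$ are at distinct vertices, and leg 6 is at the same vertex as leg 5. Define
$$(g*g')(s_1,\dots,s_4)=\int g(s_1,s_2,t_1,t_2)\,g'(t_1,t_2,s_3,s_4)\,dt_1\,dt_2 .$$

**Lemma 9.** If $X$ realizes $g\in W$ and $X'$ realizes $g'$, then a gadget built from $X$ and $X'$, independently of $p$, realizes $g*g'$.

*Proof.* Join legs $2,3,4$ of $X$ to legs $6',1',2'$ of $X'$, in this order. Relabel the remaining legs $1,5',3',4',5,6$ as $1,\dots,6$. The graph is simple and its legs are placed as required. Now apply Lemma 7(c), Lemma 8 and (I1). ∎

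### 6.2 Realizing an average

For odd $p$, put $m=r/2$ and
$$\kappa(x_1,x_2,y_1,y_2)=\prod_{i,j=1}^2(x_i-y_j)^m\in W .$$

**Lemma 10.** Let $X_0$ be the prism of Section 5 with an extra vertex adjacent to $1$ and $4$. With suitably labelled legs, $X_0$ realizes $\kappa$ for every odd $p$, and realizes $0$ for $p=2$.

*Proof.* Label the legs of the prism by their vertices. By Lemma 7(a) and (c), it has $F=Y(s_1,s_2,s_3;s_4,s_5,s_6)$. At $s_1=s_4=t$, the expression raised to the power $r$ in $Y$ has the factor $\lambda(t)$. So (I1) gives $Y=\varphi(t)^r$, where
$$\varphi(t)=(s_2-s_3)(s_5-t)(s_6-t)-(s_5-s_6)(s_2-t)(s_3-t).$$
This quadratic has discriminant
$$4(s_2-s_3)(s_2-s_5)(s_6-s_3)(s_6-s_5).$$
For odd $p$, translating a root to $0$ shows that $\int\varphi^r\,dt=(\operatorname{disc}\varphi)^m=\kappa(s_2,s_6,s_3,s_5)$. For $p=2$, the integral is the linear coefficient of $\varphi$, whose square is $\operatorname{disc}\varphi=0$. Apply Lemma 7(b). ∎

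Let $V$ be the space of polynomials in two variables, of degree at most $r$ in each. Polynomials in four variables with the same degree bounds correspond bijectively to operators on $V$, by $(gf)(x)=\int g(x,y)f(y)\,dy$. Under this correspondence $*$ is composition. Put
$$I=\big((s_1-s_3)(s_2-s_4)\big)^r,\quad J=\big((s_1-s_4)(s_2-s_3)\big)^r,\quad E=\big((s_1-s_2)(s_3-s_4)\big)^r .$$
Then $I$ is the identity, $J$ exchanges the two variables, and $E*E=\binom{2r}{r}E=0$.

**Lemma 11.** For odd $p$, the operator $\kappa$ kills the antisymmetric polynomials and restricts to an automorphism of the space $V^+$ of symmetric ones.

*Proof.* The polynomial $\kappa$ is symmetric in $x_1,x_2$ and in $y_1,y_2$. So only injectivity on $V^+$ needs proof.

By (I2), $\kappa$ commutes with simultaneous translation of both variables. Suppose $f\in V^+$ is a nonzero element of the kernel, of least total degree. The coefficients of positive powers of $c$ in $f(y_1+c,y_2+c)$ lie in $V^+\cap\ker\kappa$ and have smaller degree, so they vanish. Thus $f$ is a linear combination of the $(y_1-y_2)^{2l}$ with $0\le l\le m$.

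By translation invariance and homogeneity, each $(y_1-y_2)^{2l}$ is an eigenvector. Evaluating at $(x_1,x_2)=(1,0)$ gives the eigenvalue
$$\sum_i(-1)^i\binom{2l}{i}\binom mi\binom m{2l-i}=(-1)^l\frac{(m+l)!}{l!^2\,(m-l)!}.$$
The equality is the case $(A,B,C)=(l,l,m-l)$, $j=i-l$, of Dixon's identity
$$\sum_j(-1)^j\binom{A+B}{A+j}\binom{B+C}{B+j}\binom{C+A}{C+j}=\frac{(A+B+C)!}{A!\,B!\,C!}.$$
Since $m+l<p$, no eigenvalue vanishes modulo $p$. Hence $f=0$, a contradiction. ∎

### 6.3 Proof of Theorem B

After enlarging $S$ by one odd prime, we may assume that some $\rho_p\ne0$. Let $N\ge1$ be a common multiple of the orders of $\kappa|_{V^+}$ for $p\in S$. By Lemmas 9–11, a single gadget realizes
$$\kappa^{*N}=\tfrac12(I+J)$$
for all $p\in S$. Exchanging its legs 2 and 4 gives a gadget realizing $\frac12(I+E)\in W$. By Lemma 9, for every $k\ge1$ there is then a gadget $X_k$ realizing
$$\big(\tfrac12(I+E)\big)^{*k}=2^{-k}(I+kE)\qquad(p\in S).$$
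At $p=2$ it realizes $0$.

Form a graph $\Gamma_k$ by adding adjacent vertices $u,v$ to $X_k$, attaching legs $1,3,5$ to $v$ and legs $2,4,6$ to $u$. It is simple, connected and 4-regular, with $7Nk+2$ vertices. By Theorem 4,
$$-c_2^{(p)}[\Gamma_k]=\int F_{X_k}(0,s_2,0,s_4,0,s_6)\,ds_2\,ds_4\,ds_6 .$$
Here $I$ contributes $0$ and $E$ contributes $1$. Therefore
$$c_2^{(p)}[\Gamma_k]=-k\,2^{-k}\quad(p\in S),\qquad c_2^{(2)}[\Gamma_k]=0 .$$

It remains to solve $k\equiv-\rho_p2^k\pmod p$ for all $p\in S$. Treat the primes in increasing order. Suppose the earlier conditions hold on a residue class modulo $M$, where all prime factors of $M$ are less than $p$. Refine it to a class modulo $M(p-1)$. This fixes $2^k\bmod p$. As $p\nmid M(p-1)$, the Chinese remainder theorem lets us prescribe $k\bmod p$.

We obtain an infinite arithmetic progression of suitable $k$. The corresponding graphs $\Gamma_k$ are primitive by Corollary 5. ∎

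## References

- [Ax] J. Ax, *Zeroes of polynomials over finite fields*, Amer. J. Math. 86 (1964), 255–261.
- [BB] P. Belkale, P. Brosnan, *Matroids, motives, and a conjecture of Kontsevich*, Duke Math. J. 116 (2003), 147–188.
- [BS1] F. Brown, O. Schnetz, *A K3 in $\phi^4$*, Duke Math. J. 161 (2012), 1817–1862.
- [BS2] F. Brown, O. Schnetz, *Modular forms in quantum field theory*, Commun. Number Theory Phys. 7 (2013), 293–325.
- [BSY] F. Brown, O. Schnetz, K. Yeats, *Properties of $c_2$ invariants of Feynman graphs*, arXiv:1203.0188.
- [Ch] S. Chaiken, *A combinatorial proof of the all minors matrix tree theorem*, SIAM J. Algebraic Discrete Methods 3 (1982), 319–329.
- [D] D. Doryn, *On $c_2$ invariants of 4-regular Feynman graphs*, arXiv preprint, 2016.
- [EY] M. Esipova, K. Yeats, *A result on the $c_2$ invariant for powers of primes*, arXiv:2206.06835.
- [HSSY] S. Hu, O. Schnetz, J. Shaw, K. Yeats, *Further investigations into the graph theory of $\phi^4$-periods and the $c_2$ invariant*, Ann. Inst. H. Poincaré D 9 (2022), 473–524.
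- [HY] S. Hu, K. Yeats, *Completing the $c_2$ completion conjecture for $p=2$*, arXiv:2206.07223.
- [PY] E. Panzer, K. Yeats, *Feynman symmetries of the Martin and $c_2$ invariants of regular graphs*, arXiv:2304.05299.
- [S1] O. Schnetz, *Quantum periods: a census of $\phi^4$-transcendentals*, Commun. Number Theory Phys. 4 (2010), 1–47.
- [S2] O. Schnetz, *Quantum field theory over $\mathbb F_q$*, Electron. J. Combin. 18 (2011), P102.
- [S3] O. Schnetz, *Geometries in perturbative quantum field theory*, arXiv:1905.08083.
- [SY] O. Schnetz, K. Yeats, *$c_2$ invariants of hourglass chains via quadratic denominator reduction*, SIGMA 17 (2021), 100.
- [WW] N. White, W. Whiteley, *The algebraic geometry of stresses in frameworks*, SIAM J. Algebraic Discrete Methods 4 (1983), 481–511.
- [Y1] K. Yeats, *A special case of completion invariance for the $c_2$ invariant of a graph*, arXiv:1706.08857.
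- [Y2] K. Yeats, *A study on prefixes of $c_2$ invariants*, arXiv:1805.11735.
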